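\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
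\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Divisorial Minimizers of the Normalized Volume:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Xu that the divisorial minimizers of the
normalized volume of a klt singularity are exactly its K-semistable Koll\'ar components, and
that there is at most one. The proof restricts valuations from the singularity to the
component and lifts them back, with no degeneration of the singularity and no interpolation
of filtrations. It gives a sharp lower bound for the normalized volume of every valuation,
from which minimality and uniqueness follow together.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\bC$. Klt singularities are the local counterparts of log Fano pairs,
and under this analogy K-stability corresponds to minimizing the normalized volume $\hvol$,
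a function on the valuations centered at the singular point that was introduced in
\cite{Li18}. For cones the correspondence was worked out in \cite{Li17,LL19,LX20}. For an
arbitrary singularity, Li and Xu \cite{LX20} showed that the base of the cone should be
replaced by a Koll\'ar component. The purpose of this paper is to prove their theorem by a
direct comparison between valuations on the singularity and valuations on the component.

\subsection{Koll\'ar components}

Let $o\in (X,D)$ be a klt singularity of dimension $n$. Curves carry only one valuation
centered at $o$ up to scaling, so we assume $n\ge 2$.

\begin{defn}\label{d-kollar}
Let $S$ be a prime divisor over $X$ with center $o$. An \emph{extraction} of $S$ is a
projective birational morphism $\mu\colon Y\to X$ from a normal variety, which is an
isomorphism over $X\setminus\{o\}$, such that $\mu^{-1}(o)=S$ as sets and $-S$ is
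$\bQ$-Cartier and $\mu$-ample. Write $D_Y=\mu_*^{-1}D$. We call $S$ a
\textbf{Koll\'ar component} if it has an extraction and $(Y,S+D_Y)$ is plt.
\end{defn}

For a Koll\'ar component, the adjunction $(K_Y+S+D_Y)|_S=K_S+\Delta_S$ defines a log Fano
pair $(S,\Delta_S)$. Here is the theorem to be proved.

\begin{thm}[{\cite[Theorem 1.2]{LX20}}]\label{t-main}
Let $o\in(X,D)$ be a klt singularity. A divisorial valuation $\ord_S$ minimizes $\hvol$ on
$\Val_{X,o}$ if and only if $S$ is a Koll\'ar component and $(S,\Delta_S)$ is K-semistable.
Up to scaling, at most one divisorial valuation is a minimizer.
\end{thm}

We divide it into four statements. The first is a quantitative form of the `if' part. For
$w\in\Val_{X,o}$, let $w(S)$ be the value of $w$ on the $\bQ$-Cartier divisor $S\subset Y$.

\begin{thmx}\label{t-A}
Let $S$ be a Koll\'ar component such that $(S,\Delta_S)$ is K-semistable. Let
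$w\in\Val_{X,o}$ have finite log discrepancy, scale it so that
$A_{(X,D)}(w)=A_{(X,D)}(S)$, and put $c=w(S)$. Then $0<c\le 1$, with $c=1$ only for
$w=\ord_S$, and
\begin{equation}\label{e-sharp}
\hvol(w)\ \ge\ \frac1c\left(\frac{n-1}{n-c}\right)^{n-1}\hvol(\ord_S).
\end{equation}
\end{thmx}

For the proof we restrict the valuation ideals of $w$ from $Y$ to $S$. By inversion of
adjunction, they are contained in the valuation ideals of a divisorial valuation $u$ on $S$
of controlled log discrepancy. Counting sections bounds $\vol(w)$ from below by an integral
in one variable attached to $u$, and the valuative criterion for K-semistability bounds this
integral.

The factor in \eqref{e-sharp} is optimal (Example \ref{ex-sharp}), and it exceeds $1$ when
$c<1$. Uniqueness therefore needs no separate study of an equality case.

\begin{thmx}\label{t-B}
If $S$ is a Koll\'ar component such that $(S,\Delta_S)$ is K-semistable, then
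$\hvol(w)>\hvol(\ord_S)$ for every $w\in\Val_{X,o}$ that is not a multiple of $\ord_S$.
\end{thmx}

The remaining two statements give the converse.

\begin{thmx}\label{t-C}
If $\ord_S$ minimizes $\hvol$, then $S$ is a Koll\'ar component.
\end{thmx}

Here we follow the argument of Blum \cite{Blu18}, and supply the two facts about volumes
that it needs.

\begin{thmx}\label{t-D}
If $S$ is a Koll\'ar component and $\ord_S$ minimizes $\hvol$, then $(S,\Delta_S)$ is
K-semistable.
\end{thmx}

A divisor $E$ over $S$ is a codimension two point on a resolution of $Y$. We test minimality
against monomial valuations at this point. The same count of sections, now used as an upper
bound, gives the inequality for $E$ in the valuative criterion.

\subsection{Earlier proofs}

The proof in \cite{LX20} degenerates $X$ to an orbifold cone over $S$. It goes through
normalized multiplicities, initial ideals, equivariant minimal model programs, a geometric
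analysis of the equality case, and a two-step Gr\"obner degeneration.

The shortest earlier route we know combines \cite{Blu18} with the work of Xu and Zhuang
\cite{XZ21}; see also the survey \cite{Zhu23}. They define K-semistability for valuations,
show that it characterizes minimizers, prove uniqueness, and compare this notion with the
K-semistability of $(S,\Delta_S)$. Their tools include Izumi's inequality, volumes of graded
linear series, basis type divisors with the uniform estimate of \cite{BJ20}, normalized
multiplicities, and a bound for the log canonical thresholds of ideals interpolating between
two valuations. Blum, Liu and Qi \cite{BLQ24} gave another proof of uniqueness, using the
same interpolation. Both papers also treat minimizers that are not divisorial, which we do
not.

Our argument makes no use of the tools just listed. Beyond textbook material, it quotes four
general results: the valuative criterion, the valuative formula for the log canonical
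threshold of a graded sequence, inversion of adjunction, and the extraction of a divisor of
log discrepancy less than one. None of these statements involves the normalized volume, and
both earlier routes rely on them too.

Several ideas are borrowed. The integral \eqref{e-Phi} is Li's formula for the volume of an
invariant valuation on a cone, and differentiating it to detect K-semistability is also due
to him \cite{Li17}. Inversion of adjunction along $S$ is applied to basis type divisors in
\cite[Theorem 3.6]{XZ21}, which is the closest precedent for Lemma \ref{l-restrict}. Passing
from a filtration to a valuation through a graded sequence of ideals is a device of
\cite{BJ20}. Lemma \ref{l-integral} adapts the comparison argument of
\cite[Proposition 2.1]{Fuj19b}. Perturbing $\ord_S$ by a weight that is small relative to
finitely many generators comes from \cite[Section 6]{LX20}. Our contribution is to make the
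comparison in both directions on $Y$ itself, and to derive \eqref{e-sharp} from it.

\bigskip

Section \ref{s-pre} states the quoted results. Section \ref{s-vol} contains the count of
sections and the proof of Theorem \ref{t-C}. Theorems \ref{t-A}, \ref{t-B} and \ref{t-D} are
proved in Sections \ref{s-min}, \ref{s-uni} and \ref{s-Kss}. Section \ref{s-ex} gives two
examples.

\section{Preliminaries}\label{s-pre}

\noindent\textbf{Notation and conventions.} Our terminology for pairs is that of
\cite{KM98,Kol13}, and boundaries are effective $\bQ$-divisors. We take $X=\Spec R$ affine
with $(X,D)$ klt, write $\fm$ for the ideal of $o$, and set $d=n-1$. Valuations are real,
nontrivial, and trivial on $\bC^*$, with value $+\infty$ at $0$. A divisorial valuation is a
positive real multiple of some $\ord_E$. The set $\bN$ contains $0$.

\subsection{Log discrepancies}

We use the log discrepancy $A_{(V,B)}(w)$ of an arbitrary valuation as defined in
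\cite{JM12,BdFFU15}; see \cite[Section 2]{BL22} for pairs. It is homogeneous of degree one,
is unchanged by crepant pullback, and satisfies $A_{(V,B+M)}(w)=A_{(V,B)}(w)-w(M)$ for $M$
$\bQ$-Cartier. It is nonnegative (resp.\ positive) if the pair is lc (resp.\ klt) at the
center of $w$. On valuations that are monomial for a normal crossing divisor supporting the
crepant boundary, it is linear in the weights.

\begin{thm}[{\cite{JM12}; for pairs, \cite[Propositions 3.4.3--3.4.4]{BluT} and
\cite[Section 2]{BL22}}]\label{t-lct}
Let $(V,B)$ be klt and let $(\fb_k)_{k\ge1}$ be nonzero ideals on $V$ with
$\fb_k\fb_l\subset\fb_{k+l}$. Then
\[
\sup_k\ k\cdot\lct(V,B;\fb_k)=\inf_u A_{(V,B)}(u),
\]
where $u$ runs over the divisorial valuations with center on $V$ such that $u(\fb_k)\ge k$
for all $k$.
\end{thm}

This is the usual formula $\lct(\fb_\bullet)=\inf_uA(u)/u(\fb_\bullet)$, with $u$ rescaled.

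\begin{thm}[{Inversion of adjunction, \cite[Theorem 4.9]{Kol13}}]\label{t-inv}
Let $(Y,S+B)$ be a pair, where $S$ is a normal prime divisor not contained in the support of
$B$. Then $(Y,S+B)$ is plt near $S$ if and only if $(S,\operatorname{Diff}_S(B))$ is klt.
\end{thm}

We pass from ideals to divisors by Bertini's theorem on a log resolution. Let $(V,B)$ be
affine and klt, let $0<t<\lct(V,B;\fb)$ be rational, and let $g_1,\dots,g_p$, with $p>t$, be
general linear combinations of a finite set of generators of $\fb$. Then
\begin{equation}\label{e-bertini}
\Big(V,\ B+\frac tp\sum_{i=1}^p\operatorname{div}(g_i)\Big)\quad\text{is klt.}
\end{equation}

\subsection{K-semistability}\label{ss-K}

Let $(V,\Delta)$ be a $d$-dimensional log Fano pair. It is \emph{K-semistable} if all its
normal test configurations have nonnegative generalized Futaki invariant. We use this notion
only through Theorem \ref{t-val} below.

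Write $-(K_V+\Delta)\sim_\bQ A_0L$, with $A_0\in\bQ_{>0}$ and $L$ an ample $\bQ$-line
bundle. Fix a sufficiently divisible $r$, so that in particular $rL$ is a globally generated
line bundle. For a divisorial valuation $u$ on $V$, $m\in r\bN$ and $x\ge 0$, put
\begin{align}
N_u(m,\tau)&=\dim H^0(V,mL)\big/\{s\mid u(s)\ge\tau\},\nonumber\\
F_u(x)&=\lim_{r\bN\ni m\to\infty}\frac{N_u(m,mx)}{L^d\,m^d/d!},\qquad
\sigma(u)=\int_0^\infty\big(1-F_u(x)\big)\,dx.\label{e-F}
\end{align}
For $u=b\cdot\ord_E$ we have $F_u(x)=1-\vol(L-\frac xbE)/L^d$. By the basic properties of
volumes of divisors \cite{Laz04}, the limit exists, and $F_u$ is continuous and
nondecreasing, with $F_u(0)=0$ and $F_u(x)=1$ for $x\gg0$. In particular
$0<\sigma(u)<\infty$.

A prime divisor $E$ over $V$ is \emph{dreamy} if the bigraded $\bC$-algebra
\begin{equation}\label{e-dreamy}
\bigoplus_{m\in r\bN,\ j\in\bN}\{s\in H^0(V,mL)\mid\ord_E(s)\ge j\}
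\end{equation}
is finitely generated. This condition does not depend on $r$.

\begin{thm}[{Valuative criterion, \cite{Fuj19a,Li17}; see \cite[Theorem 1.4]{Fuj19b}}]
\label{t-val}
The following are equivalent:
\begin{enumerate}
\item $(V,\Delta)$ is K-semistable;
\item $A_{(V,\Delta)}(u)\ge A_0\,\sigma(u)$ for every divisorial valuation $u$ on $V$;
\item $A_{(V,\Delta)}(E)\ge A_0\,\sigma(\ord_E)$ for every dreamy prime divisor $E$ over $V$.
\end{enumerate}
\end{thm}

\subsection{Normalized volume}

Let $\Val_{X,o}$ be the set of valuations of $\bC(X)$ centered at $o$. For
$w\in\Val_{X,o}$, set $\fa_\lambda(w)=\{f\in R\mid w(f)\ge\lambda\}$ and
\[
\vol(w)=\limsup_{\lambda\to\infty}\frac{\dim R/\fa_\lambda(w)}{\lambda^n/n!},\qquad
\hvol(w)=A_{(X,D)}(w)^n\cdot\vol(w),
\]
with the convention that $\hvol(w)=+\infty$ if $A_{(X,D)}(w)=+\infty$. The function $\hvol$
is invariant under scaling. If $w\ge w'$ on $R$, then $\vol(w)\le\vol(w')$.

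For a prime divisor $S$ over $X$ with center $o$, we always write
\[
A_0=A_{(X,D)}(S),\qquad \fa_m=\fa_m(\ord_S),\qquad
G=\bigoplus_{m\in\bN}G_m=\bigoplus_{m\in\bN}\fa_m/\fa_{m+1}.
\]
The ring $G$ is a domain with $G_0=\bC$. Inverting its nonzero homogeneous elements gives a
Laurent polynomial ring in one variable over $\bC(S)$. So $G$ contains $n$ algebraically
independent homogeneous elements, and counting the monomials in them shows that
\begin{equation}\label{e-pos}
\vol(\ord_S)>0.
\end{equation}

\subsection{Extractions}

\begin{thm}[\cite{BCHM10}]\label{t-bchm}
Let $S$ be a prime divisor over $X$ with center $o$. If $A_{(X,B)}(S)<1$ for some klt pair
$(X,B)$, then $S$ has an extraction.
\end{thm}

We recall how this standard form is obtained. By \cite[Corollary 1.4.3]{BCHM10}, there is a
$\bQ$-factorial crepant model $(Y',B')$, projective over $X$, whose only exceptional divisor
is $S$. The coefficient of $S$ in $B'$ is positive. For small rational $\epsilon>0$, the klt
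pair $(Y',B'-\epsilon S)$ has a log canonical model $Y$ over $X$, by
\cite[Theorem 1.2]{BCHM10}. This model is $\Proj\bigoplus_m\fa_m$, the blow-up of $\fa_r$
for divisible $r$. Its fiber over $o$ is thus the support of an effective, relatively
anti-ample Cartier divisor. As $Y'\dashrightarrow Y$ extracts no divisor, this support is $S$.

For any extraction $\mu\colon Y\to X$ we have $K_Y+S+D_Y=\mu^*(K_X+D)+A_0S$, and
$\operatorname{div}_Y(f)\ge\ord_S(f)\,S$ for $0\neq f\in R$. Hence every valuation $w$ with
center on $X$ satisfies
\begin{align}
A_{(Y,S+D_Y)}(w)&=A_{(X,D)}(w)-A_0\,w(S),\label{e-A}\\
w(f)&\ge w(S)\ord_S(f).\label{e-dom}
\end{align}
Moreover, $w(S)>0$ exactly when $w\in\Val_{X,o}$.

\section{Volumes on an extraction}\label{s-vol}

\subsection{Counting sections}

In this subsection $S$ has an extraction $Y\to X$, which need not be plt. Let $L=-S|_S$, an
ample $\bQ$-line bundle on $S$. Take $r$ so divisible that $rS$ is Cartier, $rL$ is globally
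generated, and $H^1(Y,\cO_Y(-S)\otimes\cO_Y(-mS))=0$ for all positive $m\in r\bN$. The last
condition holds by Serre vanishing. Since $\fa_m=H^0(Y,\cO_Y(-mS))$, restriction to $S$,
written $f\mapsto\bar f$, identifies
\[
G_m=H^0(S,mL)\qquad\text{for } m\in r\bN.
\]
For these $m$ we thus have $\dim G_m=L^dm^d/d!+O(m^{d-1})$.

\begin{lem}\label{l-count}
Let $w\in\Val_{X,o}$, and let $I^\lambda_m\subset G_m$ be the image of
$\fa_m\cap\fa_\lambda(w)$. Then
\[
\dim R/\fa_\lambda(w)=r\sum_{m\in r\bN}\dim G_m/I^\lambda_m+O(\lambda^d)
\qquad\text{as }\lambda\to\infty.
\]
In particular $\dim R/\fa_\lambda(\ord_S)=L^d\lambda^n/n!+O(\lambda^d)$, and
$\vol(\ord_S)=L^d$.
\end{lem}

\begin{proof}
Put $M=\lambda/w(S)$. By \eqref{e-dom}, $\fa_m\subset\fa_\lambda(w)$ for $m\ge M$. Filtering
$R/\fa_\lambda(w)$ by the images of the $\fa_m$ gives
\[
\dim R/\fa_\lambda(w)=\sum_{m<M}(\dim G_m-\dim I_m^\lambda).
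\]
It remains to see that all residue classes modulo $r$ contribute equally, up to $O(M^d)$.

For a homogeneous ideal $I\subset G$, let $\Sigma_i(M)$ be the sum of $\dim I_m$ over the
$m<M$ with $m\equiv i \pmod r$. Choose $f,g\in R$ with $\ord_S(f/g)=1$. Then
$\ord_S(fg^{r-1})\equiv 1$, so $G$ has nonzero homogeneous elements of some degrees
$p\equiv i$ and $q\equiv-i$. Multiplication by them is injective on $I$, whence
\[
\Sigma_0(M-p)\le\Sigma_i(M)\le\Sigma_0(M+q).
\]
The outer terms differ from $\Sigma_0(M)$ by a bounded number of summands, each of size
$O(M^d)$ uniformly in $I$. Now take $I=G$ and $I=\bigoplus_mI^\lambda_m$, and subtract.
\end{proof}

Suppose that $S$ is a Koll\'ar component. Then $-(K_S+\Delta_S)\sim_\bQ A_0L$, so the
notation of Section \ref{ss-K} applies to $(S,\Delta_S)$. For $c>0$ and a divisorial
valuation $u$ on $S$, set
\begin{equation}\label{e-Phi}
\Phi(c,u)=nL^d\int_0^\infty\frac{F_u(x)}{(c+x)^{n+1}}\,dx.
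\end{equation}
The two halves of the next proposition will give Theorems \ref{t-A} and \ref{t-D}.

\begin{prop}\label{p-compare}
Let $S$ be a Koll\'ar component, let $c$ and $u$ be as above, and let $w\in\Val_{X,o}$.
\begin{enumerate}
\item If $w(f)\le cm+u(\bar f)+1$ for all $m\in r\bN$ and $f\in\fa_m$, then
$\vol(w)\ge\Phi(c,u)$.
\item If for all $m\in r\bN$ every nonzero $s\in H^0(S,mL)$ has a lift $f\in\fa_m$ with
$w(f)\ge cm+u(s)$, then $\vol(w)\le\Phi(c,u)$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1) we have $\dim G_m/I^\lambda_m\ge N_u(m,\lambda-1-cm)$, and in case (2) we have
$\dim G_m/I^\lambda_m\le N_u(m,\lambda-cm)$. By Lemma \ref{l-count}, it is enough to show
that
\[
\lim_{\lambda\to\infty}\frac{n!\,r}{\lambda^n}\sum_{m\in r\bN}N_u(m,\lambda-cm)=\Phi(c,u).
\]
The terms with $m\ge\lambda/c$ vanish. The nondecreasing functions
$x\mapsto N_u(m,mx)/\dim G_m$ take values in $[0,1]$ and converge to the continuous
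distribution function $F_u$, so they converge uniformly. Up to $o(1)$, the expression under
the limit is therefore the Riemann sum
\[
nL^d\sum_{m\in r\bN,\ 0<m<\lambda/c}\frac r\lambda\Big(\frac m\lambda\Big)^d
F_u\Big(\frac\lambda m-c\Big).
\]
This tends to $nL^d\int_0^{1/c}y^dF_u(1/y-c)\,dy$, which becomes \eqref{e-Phi} under the
substitution $y=1/(c+x)$.
\end{proof}

\subsection{Divisorial minimizers are Koll\'ar components}

The following lemma is a special case of \cite[Proposition 2.7]{LX20}, with a shorter proof.

\begin{lem}\label{l-strict}
Suppose that $S$ has an extraction, and put $v=\ord_S$. If $w\in\Val_{X,o}$ satisfies
$w\ge v$ on $R$ and $w\ne v$, then $\vol(w)<\vol(v)$.
\end{lem}

\begin{proof}
Choose $f\in R$ with $w(f)>v(f)$, and let $p=\lceil\lambda/w(f)\rceil$. Multiplication by
$f^p$ embeds $R/\fa_{\lambda-pv(f)}(v)$ in $\fa_\lambda(w)/\fa_\lambda(v)$. By the last
assertion of Lemma \ref{l-count},
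\[
\vol(w)\le L^d-\Big(1-\frac{v(f)}{w(f)}\Big)^nL^d<L^d=\vol(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-C}]
Put $v=\ord_S$. Let $u$ be a divisorial valuation on $X$ with $u(\fa_k)\ge k$ for all $k$.
Then $u$ is centered at $o$ and $u\ge v$ on $R$, so $\vol(u)\le\vol(v)$. The minimality of
$v$ and \eqref{e-pos} give $A_{(X,D)}(u)\ge A_0$. By Theorem \ref{t-lct},
\[
\sup_k\ k\cdot\lct(X,D;\fa_k)\ge A_0.
\]
So we can choose $k$ and a rational $0<t<\lct(X,D;\fa_k)$ with $tk>A_0-1$. Applying
\eqref{e-bertini} to $\fa_k$, we get a klt pair $(X,B)$ with $A_{(X,B)}(S)\le A_0-tk<1$. By
Theorem \ref{t-bchm}, $S$ has an extraction $Y\to X$.

To see that $(Y,S+D_Y)$ is plt, we show that every prime divisor $P\ne S$ over $Y$ has
positive log discrepancy. If $\ord_P(S)=0$, this follows from \eqref{e-A}, as $(X,D)$ is
klt. Otherwise put $w=\ord_P/\ord_P(S)\in\Val_{X,o}$. By \eqref{e-dom} and Lemma
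\ref{l-strict}, $\vol(w)<\vol(v)$. Minimality forces $A_{(X,D)}(w)>A_0$, and then
$A_{(Y,S+D_Y)}(w)>0$ by \eqref{e-A}.
\end{proof}

\section{K-semistability gives a lower bound}\label{s-min}

In this section $S$ is a Koll\'ar component, with extraction $Y\to X$.

\subsection{Restricting a valuation}

\begin{lem}\label{l-restrict}
Let $w\in\Val_{X,o}$ have finite log discrepancy, and assume that it is not a multiple of
$\ord_S$. Put $c=w(S)$ and $a=A_{(X,D)}(w)-cA_0$. Then $a>0$, and for every $\epsilon>0$
there is a divisorial valuation $u$ on $S$ with
\[
A_{(S,\Delta_S)}(u)\le a+\epsilon\qquad\text{and}\qquad\vol(w)\ge\Phi(c,u).
\]
\end{lem}

\begin{proof}
The center $\eta$ of $w$ on $Y$ lies in $S$. It is not the generic point of $S$, since
otherwise $w$ would be a multiple of $\ord_S$. For $k\in\bN$, let $\fc_k\subset\cO_Y$ be the
valuation ideal sheaf $\{w\ge k\}$, which is trivial outside the closure of $\eta$. The
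restrictions $\fb_k=\fc_k\cdot\cO_S$ are therefore nonzero, and they satisfy
$\fb_k\fb_l\subset\fb_{k+l}$. We claim that
\begin{equation}\label{e-claim}
k\cdot\lct(S,\Delta_S;\fb_k)\le a\qquad\text{for all }k\ge1.
\end{equation}

Let $0<t<\lct(S,\Delta_S;\fb_k)$ be rational, and work on an affine neighborhood of $\eta$
in $Y$. Take $p>t$ general linear combinations $g_i$ of generators of $\fc_k$, and put
$B=\frac tp\sum_i\operatorname{div}(g_i)$. By \eqref{e-bertini}, $(S,\Delta_S+B|_S)$ is klt
on this neighborhood. By Theorem \ref{t-inv}, $(Y,S+D_Y+B)$ is plt at $\eta$. Using
\eqref{e-A}, we obtain
\[
a=A_{(Y,S+D_Y)}(w)\ge w(B)\ge tk.
\]
This proves \eqref{e-claim}, and also that $a>0$.

By \eqref{e-claim} and Theorem \ref{t-lct}, there is a divisorial valuation $u$ on $S$ with
$A_{(S,\Delta_S)}(u)\le a+\epsilon$ and $u(\fb_k)\ge k$ for all $k$. Let $m\in r\bN$ and
$0\ne f\in\fa_m$, and put $k=\lfloor w(f)-cm\rfloor\ge0$. Then $f$ is a section of
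$\fc_k\cdot\cO_Y(-mS)$, so $\bar f$ is a section of $\fb_k\cdot\cO_S(mL)$. Hence
$u(\bar f)\ge k>w(f)-cm-1$, and Proposition \ref{p-compare}(1) applies.
\end{proof}

\subsection{An inequality in one variable}

\begin{lem}\label{l-integral}
For $c>0$ and every divisorial valuation $u$ on $S$,
\[
\Phi(c,u)\ge\frac{L^d}{c\,\big(c+\frac nd\,\sigma(u)\big)^d}.
\]
\end{lem}

\begin{proof}
We first show that $F_u(x)/x^d$ is nonincreasing for $x>0$. As $rL$ is globally generated,
it has a section $s_0$ with $u(s_0)=0$. Multiplication by $s_0$ gives
$N_u(m,\tau)\le N_u(m+r,\tau)$. So $N_u(m,mx)\le N_u(\theta m,mx)$ for rational $\theta>1$
and divisible $m$. In the limit, $F_u(x)\le\theta^dF_u(x/\theta)$. By continuity this holds
for all real $\theta>1$, as required.

Put $T=\frac nd\sigma(u)$ and $F_0(x)=\min\{1,(x/T)^d\}$. Then
$\int_0^\infty(1-F_0)=\frac dnT=\sigma(u)$, so the compactly supported function $F_u-F_0$
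has integral zero. On $(0,T]$ the ratio $F_u/F_0$ is nonincreasing, and on $[T,\infty)$ we
have $F_u\le1=F_0$. Hence there is $x_0\in[0,T]$ such that $F_u\ge F_0$ on $(0,x_0)$ and
$F_u\le F_0$ on $(x_0,\infty)$. It follows that
\[
\int_0^\infty\frac{F_u-F_0}{(c+x)^{n+1}}\,dx
=\int_0^\infty(F_u-F_0)\left(\frac1{(c+x)^{n+1}}-\frac1{(c+x_0)^{n+1}}\right)dx\ge0.
\]
Finally, integration by parts gives
\[
n\int_0^\infty\frac{F_0(x)}{(c+x)^{n+1}}\,dx
=\frac d{T^d}\int_0^T\frac{x^{d-1}}{(c+x)^{d+1}}\,dx
=\frac1{cT^d}\left[\Big(\frac x{c+x}\Big)^d\right]_0^T
=\frac1{c(c+T)^d}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t-A}}

If $w$ is a multiple of $\ord_S$, the normalization gives $w=\ord_S$ and $c=1$, and
\eqref{e-sharp} is an equality. Otherwise Lemma \ref{l-restrict} applies with $a=A_0(1-c)$,
and shows that $0<c<1$. Given $\epsilon>0$, let $u$ be the valuation it provides. Since
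$(S,\Delta_S)$ is K-semistable, Theorem \ref{t-val} gives
\[
\sigma(u)\le\frac{A_{(S,\Delta_S)}(u)}{A_0}\le1-c+\frac\epsilon{A_0}.
\]
We combine $\vol(w)\ge\Phi(c,u)$ with Lemma \ref{l-integral} and let $\epsilon\to0$. This
yields
\[
\vol(w)\ge\frac{L^d}{c\,\big(c+\frac nd(1-c)\big)^d}
=\frac1c\left(\frac{n-1}{n-c}\right)^{n-1}\vol(\ord_S).
\]
Multiplying by $A_0^n$ gives \eqref{e-sharp}. \qed

\section{Uniqueness}\label{s-uni}

\begin{proof}[Proof of Theorem \ref{t-B}]
If $A_{(X,D)}(w)=+\infty$, then $\hvol(w)=+\infty$. Otherwise scale $w$ as in Theorem
\ref{t-A}, so that $0<c<1$. The $n$ positive numbers
$c,\frac{n-c}{n-1},\dots,\frac{n-c}{n-1}$ have mean $1$ and are not all equal, so their
product is less than $1$. By \eqref{e-sharp}, $\hvol(w)>\hvol(\ord_S)$.
\end{proof}

\section{Minimality implies K-semistability}\label{s-Kss}

Again $S$ is a Koll\'ar component, with extraction $Y\to X$. We now go in the direction
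opposite to Lemma \ref{l-restrict}.

\begin{lem}\label{l-lift}
Let $E$ be a dreamy prime divisor over $S$, and put $e=A_{(S,\Delta_S)}(E)$. For all small
$t>0$ there is $v_t\in\Val_{X,o}$ with
\[
A_{(X,D)}(v_t)=A_0+te\qquad\text{and}\qquad\vol(v_t)\le\Phi(1,t\ord_E).
\]
\end{lem}

\begin{proof}
\textbf{Step 1: the valuation.} The divisor $E$ appears on a normal variety that is the
blow-up of a nonzero ideal of $\cO_S$. Let $\pi\colon Z\to Y$ be a log resolution of
$(Y,S+D_Y)$ and of the preimage of this ideal in $\cO_Y$. The strict transform $S'$ of $S$
dominates the blow-up, so $E$ is a divisor on $S'$. Let $\xi$ be its generic point, which has
codimension two in $Z$. Write
\[
K_Z+S'+\Gamma=\pi^*(K_Y+S+D_Y).
\]
By the normal crossing condition, $\cO_{Z,\xi}$ has regular parameters $y,z$ such that, near
$\xi$, we have $S'=(y=0)$, and both $\Gamma$ and $\pi^*S-S'$ are multiples, possibly zero,
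of $H=(z=0)$. By adjunction, $K_{S'}+\Gamma|_{S'}$ is the pullback of $K_S+\Delta_S$. Thus
near $\xi$,
\[
\Gamma=(1-e)H\qquad\text{and}\qquad\pi^*S=S'+bH\quad\text{for some }b\ge0.
\]
For $t>0$ with $tb<1$, let $v_t$ be the monomial valuation at $\xi$ with
\[
v_t(y)=1-tb,\qquad v_t(z)=t.
\]
Then $v_t(S)=1$ and $A_{(Y,S+D_Y)}(v_t)=te$. So $v_t\in\Val_{X,o}$, and
$A_{(X,D)}(v_t)=A_0+te$ by \eqref{e-A}.

\medskip\noindent
\textbf{Step 2: its volume.} Let $m\in r\bN$ and $f\in\fa_m$, and suppose that
$\ord_E(\bar f)\ge j$. Dividing $f$ by a local equation of $m\pi^*S$ gives an element of
$\cO_{Z,\xi}$ whose restriction to $S'$ is divisible by $z^j$. This element lies in the
ideal $(y,z^j)$, so
\begin{equation}\label{e-lift}
v_t(f)\ge m+\min\{1-tb,\ tj\}.
\end{equation}

Choose bihomogeneous generators $s_1,\dots,s_p$ of the algebra \eqref{e-dreamy}, of
bidegrees $(m_i,j_i)$, and lifts $f_i\in\fa_{m_i}$. Assume that $t(b+j_i)<1$ for all $i$.
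Then \eqref{e-lift} gives $v_t(f_i)\ge m_i+tj_i$.

Now let $0\neq s\in H^0(S,mL)$ and $j=\ord_E(s)$. We can write $s=Q(s_1,\dots,s_p)$, where
every monomial of the polynomial $Q$ has bidegree $(m,j)$. Then
$f=Q(f_1,\dots,f_p)\in\fa_m$ is a lift of $s$ with $v_t(f)\ge m+tj$. So Proposition
\ref{p-compare}(2) applies with $c=1$ and $u=t\ord_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-D}]
Let $E$ be a dreamy prime divisor over $S$, put $u=\ord_E$, and take $e$ and $v_t$ as in
Lemma \ref{l-lift}. Since $F_{tu}(x)=F_u(x/t)$ and $1-F_u$ has compact support,
\[
\Phi(1,tu)=L^d\left(1-nt\int_0^\infty\frac{1-F_u(x)}{(1+tx)^{n+1}}\,dx\right)
=L^d\big(1-nt\,\sigma(u)+O(t^2)\big).
\]
Therefore
\begin{equation}\label{e-deriv}
\frac{\hvol(v_t)}{\hvol(\ord_S)}\le\Big(1+\frac{te}{A_0}\Big)^n\,\frac{\Phi(1,tu)}{L^d}
=1+nt\Big(\frac e{A_0}-\sigma(u)\Big)+O(t^2).
\end{equation}
As $\ord_S$ is a minimizer, the left hand side is at least $1$ for all small $t>0$. Hence
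$e\ge A_0\,\sigma(u)$. By Theorem \ref{t-val}, $(S,\Delta_S)$ is K-semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
A K-semistable Koll\'ar component gives a minimizer by Theorem \ref{t-B}. Conversely, if
$\ord_S$ is a minimizer, then $S$ is a K-semistable Koll\'ar component by Theorems
\ref{t-C} and \ref{t-D}. In that case Theorem \ref{t-B} shows that every minimizer,
divisorial or not, is a multiple of $\ord_S$.
\end{proof}

\section{Examples}\label{s-ex}

Both of the main estimates are attained at a smooth point.

\begin{exmp}\label{ex-sharp}
Let $X=\bC^n$ and $D=0$, and let $S\cong\bP^{n-1}$ be the exceptional divisor of the blow-up
of the origin. For $0<c\le1$, let $w$ be the monomial valuation with weights
$\big(c,\frac{n-c}{n-1},\dots,\frac{n-c}{n-1}\big)$. Then $A_X(w)=n=A_X(S)$ and $w(S)=c$,
and $\vol(w)$ is the reciprocal of the product of the weights. So \eqref{e-sharp} is an
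equality, for every $n$ and $c$.
\end{exmp}

\begin{exmp}
Let $S$ be the exceptional divisor of the weighted blow-up of $\bC^2$ with coprime weights
$(p,q)$ on the coordinates $(x_1,x_2)$. Then $S\cong\bP^1$, $A_0=p+q$ and $\deg L=1/(pq)$.
Let $E\in S$ be the point on the strict transform of $(x_1=0)$. We have $e=1/q$ and
$\sigma(\ord_E)=1/(2pq)$. On a toric resolution, Lemma \ref{l-lift} produces the monomial
valuation $v_t$ with weights $(p+t/q,\,q)$, and
\[
\frac{\hvol(v_t)}{\hvol(\ord_S)}
=\Big(1+\frac t{q(p+q)}\Big)^2\Big(1+\frac t{pq}\Big)^{-1}
=1+\frac{p-q}{pq(p+q)}\,t+O(t^2).
\]
This agrees with the right hand side of \eqref{e-deriv}. When $p<q$, the point $E$
destabilizes $(S,\Delta_S)$, and $v_t$ has smaller normalized volume than $\ord_S$ for
small $t$.
\end{exmp}

\end{document}
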